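\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Darboux problem for local and non-local\\ Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the theorems of Darboux and Lie on Poisson brackets both fail for Hamiltonian differential operators. We construct a non-degenerate Hamiltonian structure in three variables that no differential substitution reduces to constant coefficients, local or non-local, even if the independent variable is changed and any number of free fields is adjoined. We also construct a Hamiltonian structure in seven variables that is not the image of a symplectic structure in any number of variables. The corresponding Poisson vertex algebra has no free field realization.
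\end{abstract}

\section{Introduction}

The simplest Poisson brackets of field theory have constant coefficients, and it is an old question whether all the others come from them. Recall that a \emph{Hamiltonian structure} in the variables $u=(u_1,\dots,u_\ell)$ is a skewadjoint matrix differential operator $H(\partial)$, with coefficients depending on $x,u,u',\dots$, for which
\begin{equation}\label{eq:bracket}
\{\tint f,\tint g\}=\int\frac{\delta g}{\delta u}\cdot H(\partial)\frac{\delta f}{\delta u}
\end{equation}
is a Lie bracket. This is the same as a Poisson vertex algebra structure \cite{BDSK09}.

De Sole and Kac \cite{DSK12} extended this notion to rational pseudodifferential operators. Their theory provides two families of examples for which the Jacobi identity needs no verification. The first consists of the skewadjoint rational operators with \emph{quasiconstant} coefficients, that is, coefficients depending only on the independent variable. These are the free fields. The second consists of the inverses of the non-degenerate \emph{symplectic structures} $S=D_F-D_F^*$, where $D_F$ is the Frechet derivative of a vector $F$.

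Further examples arise from \emph{differential substitutions}
$$
x=X(y,v,v',\dots)\,,\qquad u=U(y,v,v',\dots)\,,\qquad v=(v_1,\dots,v_m)\,,
$$
which need not be invertible. Such a substitution carries a structure $K$ in the variables $v$ to the structure $H$ if
\begin{equation}\label{eq:law}
H=D\circ K\circ D^*\circ X'\,,\qquad\text{where}\quad D=D_U-\frac{U'}{X'}D_X\,.
\end{equation}
For instance, the Miura map $u=v'+v^2$ carries $\partial$ to $-\partial^3+4u\partial+2u'$. There are two classical questions.
\begin{itemize}
\item[(D)] Is every Hamiltonian structure the image of a quasiconstant one, with $m=\ell$?
\item[(R)] Is every Hamiltonian structure the image of a quasiconstant one, or at least of the inverse of a symplectic structure, if $m$ is arbitrary?
\end{itemize}
The first is the Darboux problem. The second asks for Clebsch variables, a free field realization, or a symplectic realization; see \cite{MW83,ZK97}. In finite dimensions both answers are positive near a regular point, by the theorems of Darboux and Lie \cite{Wei83}.

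Question (D) has a positive answer for scalar operators of order at most five \cite{AV86,Mok87,Olv88,Coo91}, for non-degenerate operators of hydrodynamic type \cite{DN83}, and for the Gelfand--Dickey and Drinfeld--Sokolov structures \cite{KW81,DS85}. Formal perturbations of non-degenerate operators of hydrodynamic type can be reduced to constant form by formal series of unbounded differential order \cite{Get02,DMS05}. For a recent normal form of homogeneous operators see \cite{CV26}. We know of no earlier counterexample to (D) or (R) among local structures.

In this paper we answer both questions in the negative. The substitutions may involve rational, algebraic, analytic or formal functions, of any finite differential order.

Our first result is Theorem \ref{thm:darboux}. It gives a non-degenerate local Hamiltonian structure $H$ in three variables for which (D) fails. It also fails for $H\oplus K_0$, where $K_0$ is any non-degenerate structure with constant coefficients. The proof uses the finite-dimensional differential module defined by $H$; for earlier uses of this module, and of differential Galois theory for Miura maps, see \cite{BD04,Wil88}. Equation \eqref{eq:law} factorizes $H$, and a parity count shows that it forces the new variables to solve the Riccati equation $z_x+z^2=(u_{xx})^2$. This is impossible, for the reason found by Hilbert \cite{Hil12} and Cartan \cite{Car14} for the equation $z_x=(u_{xx})^2$.

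Our second result is Theorem \ref{thm:lie}, which disproves (R). The example is a $7\times7$ matrix of rational functions, given in \eqref{eq:H7}. Its symplectic leaves are spaces of curves in three-dimensional space, with the Marsden--Weinstein form \cite{MW83} of a volume form that changes from leaf to leaf. In finite dimensions such a variation can obstruct integrability only globally \cite{CF04}. Here it does so locally. A realization would give a primitive of the volume form inside a system of PDE whose solutions depend only on functions of one variable. Theorem \ref{thm:div} shows that there is no such primitive. Its proof studies a resonance of five waves, in the spirit of \cite{ZS80}, using spaces of symbols modelled on the space $\mc V_{\lambda,\mu}$ of \cite{DSK12}.

The second example is degenerate, and the first one has a realization by four free fields. We do not decide whether every \emph{non-degenerate} local structure has a free field realization with $m>\ell$.

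The ground field is $\mb C$.

\section{Differential substitutions}

\subsection{Fields of differential functions}

A \emph{field of differential functions} in $v_1,\dots,v_m$ is a differential field $(\mc L,\partial)$ containing the differential polynomials in the $v_i$, together with commuting derivations $\partial/\partial v_i^{(n)}$ that extend the usual ones. One requires that almost all of them vanish on any given element, and that $[\partial/\partial v_i^{(n)},\partial]=\partial/\partial v_i^{(n-1)}$, which is read as $0$ for $n=0$. The elements killed by all $\partial/\partial v_i^{(n)}$ are the \emph{quasiconstants}. Those killed by all $\partial/\partial v_i^{(k)}$ with $k>n$ form a subfield $\mc L_n$.

We always assume that $\mc L$ contains a quasiconstant $y$ with $y'=1$, adjoining one if necessary. The derivation $\partial/\partial y=\partial-\sum v_i^{(n+1)}\partial/\partial v_i^{(n)}$ commutes with the other partial derivatives. Examples are the rational functions, the germs of meromorphic functions, and the quotients of formal power series, each function involving finitely many variables. Algebraic extensions of $\mc L$ are again fields of differential functions.

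For $P\in\mc L^m$ put $\partial_P=\sum(\partial^nP_i)\,\partial/\partial v_i^{(n)}$. Then $\partial_Pf=D_fP$, the derivation $\partial_P$ commutes with $\partial$, and $[\partial_P,\partial_Q]=\partial_{[P,Q]}$, where $[P,Q]=\partial_PQ-\partial_QP$. Let $\tint f$ be the class of $f$ in $\mc L/\partial\mc L$. If $\tint fg=0$ for all $g$, then $f=0$ \cite[Prop.1.3]{BDSK09}. A differential operator vanishing on $\mc L$ is zero.

The ring $\mc L[\partial]$ is a left and right principal ideal domain. Ranks of matrices are taken over its skewfield of fractions $\mc L(\partial)$, and a square matrix of full rank is \emph{non-degenerate}. Every rational matrix becomes a matrix differential operator after right multiplication by a suitable non-zero element of $\mc L[\partial]$.

\subsection{Contact forms}

Let $\Omega$ be the exterior algebra over $\mc L$ on $dy$ and the $dv_i^{(n)}$, with its de Rham differential. A \emph{vector field} is an $\mc L$-linear function on $\Omega^1$, viewed as a derivation of $\mc L$. The \emph{contact forms} are the $1$-forms that vanish on $\partial$. With $\partial$ acting by Lie derivative, they form a free $\mc L[\partial]$-module $\mc C$ with basis $\theta_i=dv_i-v_i'dy$. For a row $M$ of differential operators, $(M\theta)(\partial_P)=MP$.

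Let $\mc C_n$ be the span of the $\partial^k\theta_i$ with $k\le n$. A form in $\mc C_n\setminus\mc C_{n-1}$ has \emph{order} $n$, and then its derivative has order $n+1$. Since $d\,\partial^k\theta_i=dy\wedge\partial^{k+1}\theta_i$, we have
\begin{equation}\label{eq:order}
d\,\mc C_n\subset\mc C_{n+1}\wedge\Omega^1\,.
\end{equation}
If $X'\neq0$, put $\partial_X=\frac1{X'}\partial$ and $d_Xf=df-(\partial_Xf)\,dX\in\mc C$. Then
\begin{equation}\label{eq:dX}
\partial_X\,d_Xf=d_X\partial_Xf\,,\qquad d(d_Xf)=dX\wedge d_X\partial_Xf\,.
\end{equation}

\subsection{Substitutions and Hamiltonian structures}

Let $\mc K$ be the field of rational functions in $x$ and $u_i^{(n)}$, for $1\le i\le\ell$ and $n\geq0$.

\begin{definition}
A \emph{differential substitution} consists of elements $X,U_1,\dots,U_\ell\in\mc L$ such that $X'\ne0$ and the $\ell\times m$ operator $D$ in \eqref{eq:law} has rank $\ell$. It \emph{carries} a rational operator $K$ over $\mc L$ to an operator $H$ over $\mc K$ if \eqref{eq:law} holds.
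\end{definition}

To read \eqref{eq:law}, note that $d_XU=D\theta$. By \eqref{eq:dX}, the rank condition says that $dX$ and the forms $d\,\partial_X^nU_i$ are linearly independent. Hence $x\mapsto X$, $u_i^{(n)}\mapsto\partial_X^nU_i$ embeds $\mc K$ in $\mc L$. Operators over $\mc K$ become operators over $\mc L$, with $\partial$ replaced by $\partial_X$. The adjoints taken over $\mc K$ and over $\mc L$ differ by conjugation with $X'$.

For $P\in\mc L^m$, the vector field $\bar P=\partial_P-(\partial_PX)\partial_X$ kills $X$ and satisfies
\begin{equation}\label{eq:bar}
\bar Pu=DP\,,\quad[\bar P,\partial_X]=0\,,\quad[\bar P,\bar Q]=\overline{[P,Q]}\,,\quad\partial_P\tint X'f=\tint X'\bar Pf\,.
\end{equation}
In each of the two middle identities the difference of the two sides is a multiple of $\partial$ that kills $X$. The last identity is an integration by parts. It follows that, for $f\in\mc K$, the variational derivative of $\tint X'f$ is $D^*(X'\frac{\delta f}{\delta u})$. So \eqref{eq:law} is the transformation law of the bracket \eqref{eq:bracket}. For $X=y$ it says that $\mc K\subset\mc L$ is a homomorphism of non-local Poisson vertex algebras.

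By a \emph{symplectic structure} we mean an operator $S=D_F-D_F^*$ with $F\in\mc L^m$. Over a normal algebra of differential functions, these are all the local symplectic structures \cite[Thm.3.2]{BDSK09}.

\begin{lemma}\label{lem:const}
If $H$ is the image of a skewadjoint rational operator $K$ with quasiconstant coefficients, then $H$ is the image of $S^{-1}$ for some non-degenerate symplectic structure $S$.
\end{lemma}
\begin{proof}
Write $K=K_1K_2^{-1}$ with quasiconstant differential operators $K_1,K_2$, and adjoin $m$ new differential variables $q$ to $\mc L$. The operator
$$
S=\begin{pmatrix}0&K_2\\-K_2^*&K_2^*K_1\end{pmatrix}
$$
is skewadjoint and equals $D_F-D_F^*$ for $F=\frac12S\binom vq$. It is non-degenerate, and the upper left block of $S^{-1}$ is $K$. The same $X$ and $U$ therefore carry $S^{-1}$ to $H$.
\end{proof}

\section{A non-degenerate structure without Darboux coordinates}

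\subsection{Construction}

Let $\mc K_0=\mb C(u,u',\dots)$ and put
$$
\rho=(u'')^2\,,\quad l_w=2w\partial+w'\,,\quad L=-\tfrac12\partial^3+l_\rho\,,\quad\langle\xi,\eta\rangle=\xi\eta'-\xi'\eta\,.
$$
Here $l_w\xi$ is the action of the vector field $\xi$ on the quadratic differential $w$, and $L\xi$ is its action on the potential of $\partial^2-\rho$. A direct computation gives the Virasoro identity
\begin{equation}\label{eq:vir}
l_{L\xi}\,\eta-l_{L\eta}\,\xi=L\langle\eta,\xi\rangle\,.
\end{equation}
Let $A,B\in\mc K_0[\partial]$ be such that $D_\rho A=LB$ is the least common right multiple of $D_\rho$ and $L$. Both are non-zero, and every pair of differential operators $(P,Z)$ with $D_\rho P=LZ$ has the form $(Ac,Bc)$. Since $A$ and $B$ have no common right factor, $R_1A+R_2B=1$ for some $R_1,R_2\in\mc K_0[\partial]$.

\begin{proposition}\label{prop:H3}
There is a differential operator $C$, depending on $u$ and linearly on $\pi$, such that
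\begin{equation}\label{eq:H3}
H=\begin{pmatrix}0&0&A\\0&L&l_wB\\-A^*&B^*l_w&C\end{pmatrix}
\end{equation}
is a non-degenerate local Hamiltonian structure in the variables $u,w,\pi$.
\end{proposition}
\begin{proof}
Take four variables $u,q,\hat u,\hat q$ with the canonical structure, in which a functional $h$ generates the flow $\dot u=\delta h/\delta\hat u$, $\dot{\hat u}=-\delta h/\delta u$, and similarly for $q,\hat q$. Put
$$
w=\hat q+\tfrac12Lq\,,\qquad\pi=A^*\hat u+B^*(2\hat qq'+\hat q'q)\,.
$$
The Frechet derivative of $(u,w,\pi)$ with respect to $(u,\hat q,\hat u)$ is triangular with diagonal $1,1,A^*$. So $u,w,\pi$ are differentially independent. It suffices to show that their brackets are given by \eqref{eq:H3}. The upper left $2\times2$ block is immediate, since $w$ does not involve $\hat u$ and $L^*=-L$.

Let $f,g$ be differential indeterminates, treated as quasiconstants, and put $\xi=Bf$, $\eta=Bg$. Then $\tint f\pi=\tint(\hat u,\hat q)\cdot V_f$, where $V_f=(Af,\langle\xi,q\rangle)$. The flow of this functional is
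$$
\dot u=Af\,,\qquad\dot\rho=D_\rho Af=L\xi\,,\qquad\dot q=\langle\xi,q\rangle\,,\qquad\dot{\hat q}=l_{\hat q}\,\xi\,.
$$
By \eqref{eq:vir}, $\dot w=l_{\hat q}\xi+\frac12(l_{L\xi}q+L\langle\xi,q\rangle)=l_w\xi$. This gives the entries $A$ and $l_wB$.

Next, $\{\tint f\pi,\tint g\pi\}=\tint(\hat u,\hat q)\cdot[V_f,V_g]$, and $[V_f,V_g]=(P,\langle Z,q\rangle)$, where
$$
P=\partial_{Af}(Ag)-\partial_{Ag}(Af)\,,\qquad Z=\partial_{Af}\eta-\partial_{Ag}\xi+\langle\eta,\xi\rangle\,.
$$
These are bidifferential operators in $f,g$ over $\mc K_0$. Using \eqref{eq:vir} again, we get
$$
D_\rho P=\partial_{Af}(L\eta)-\partial_{Ag}(L\xi)=LZ\,.
$$
Put $c=R_1P+R_2Z$. If we substitute any element of $\mc K_0$ for $f$, then $P$ and $Z$ become differential operators applied to $g$, and the choice of $A,B$ gives $P=Ac$, $Z=Bc$. So these are identities of bidifferential operators, and $\{\tint f\pi,\tint g\pi\}=\tint\pi\,c(f,g)$. The last entry is therefore the operator $C$ defined by $\tint g\,Cf=\tint\pi\,c(f,g)$.

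Reversing the order of its columns makes $H$ triangular with diagonal $A,L,-A^*$. Hence $H$ is non-degenerate.
\end{proof}

\subsection{A Riccati equation}

In this subsection $\mc L$ is any field of differential functions, and $X,u\in\mc L$ satisfy $X'\neq0$ and $d_Xu\ne0$. We write $u_k=\partial_X^ku$ and $\rho=u_2^2$.

\begin{lemma}\label{lem:riccati}
No $z\in\mc L$ satisfies $\partial_Xz+z^2=\rho$.
\end{lemma}
\begin{proof}
Suppose that $z$ does. Put $\upsilon_k=d_Xu_k=\partial_X^k\upsilon_0$. The orders of these forms increase by one at each step, so they are linearly independent. Let $T=\partial_X+2z$, $a=2u_2$ and $b=-Ta$. By \eqref{eq:dX}, $T\,d_Xz=a\upsilon_2$. Hence the contact form $\omega=d_Xz-a\upsilon_1-b\upsilon_0$ satisfies
\begin{equation}\label{eq:omega}
T\omega=(T^2a)\,\upsilon_0\,,\qquad d\omega=dX\wedge\partial_X\omega-2\upsilon_2\wedge\upsilon_1-d_Xb\wedge\upsilon_0\,.
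\end{equation}
If $\omega=0$, the second equation gives $\upsilon_2\wedge\upsilon_1\wedge\upsilon_0=0$, which is false. So $\omega$ has some order $n$, and $T\omega$ has order $n+1$. By the first equation, $\upsilon_0,\upsilon_1,\upsilon_2$ have orders $n+1,n+2,n+3$. Modulo $\mc C_{n+1}\wedge\Omega^1$, the second equation then reads $d\omega\equiv-2\upsilon_2\wedge\upsilon_1\not\equiv0$. This contradicts \eqref{eq:order}.
\end{proof}

\begin{corollary}\label{cor:irr}
The operator $L=-\frac12\partial_X^3+2\rho\,\partial_X+\partial_X(\rho)$ is irreducible in $\mc L[\partial]$.
\end{corollary}
\begin{proof}
A reducible operator of order $3$ has a left or a right factor of order $1$. Since $L$ is skewadjoint with respect to $\partial_X$, it would have a right factor $\partial_X-r$. The vanishing of the remainder is equivalent to
$$
\partial_XQ+2rQ=0\,,\qquad\text{where}\quad Q=\partial_Xr+\tfrac12r^2-2\rho\,.
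$$
Let $s^2=-Q/2$. Then $\partial_Xs=-rs$, and $z=\frac r2+s$ satisfies $\partial_Xz+z^2=\rho$. This contradicts Lemma \ref{lem:riccati} for the field $\mc L(s)$.
\end{proof}

\subsection{Failure of the Darboux theorem}

\begin{theorem}\label{thm:darboux}
Let $H$ be the Hamiltonian structure \eqref{eq:H3}. Let $K_0$ be a non-degenerate skewadjoint rational $k\times k$ operator with constant coefficients, where $k\geq0$. Then no differential substitution in $3+k$ variables carries a quasiconstant structure, local or non-local, to $H\oplus K_0$.
\end{theorem}
\begin{proof}
Suppose that $H\oplus K_0=DKD^*X'$ over $\mc L$. All these matrices are square and non-degenerate. Write $K=K_1K_2^{-1}$ with quasiconstant differential operators $K_1,K_2$.

A non-degenerate $n\times n$ matrix $M$ over $\mc R=\mc L[\partial]$ defines the $\mc R$-module $\mc R^n/\mc R^nM$, of finite dimension over $\mc L$. The modules of $K_1$ and $K_2$ are given by first order linear systems with quasiconstant coefficients. Adjoin to $\mc L$ the entries of fundamental matrices of these systems, as algebraically independent quasiconstants. The result is again a field of differential functions. So we may assume that these two modules are sums of one-dimensional modules.

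By Corollary \ref{cor:irr}, $\mc R/\mc RL$ is a simple module of dimension $3$. Let $\mu(M)$ be its multiplicity in a composition series of the module of $M$. The function $\mu$ is additive on products and on block triangular matrices. By the Ore condition it extends to a homomorphism from the group of non-degenerate rational matrices to $\mb Z$.

The module of $M^*$ is dual to the module of $M$. Since $L^*=-X'LX'^{-1}$, the module $\mc R/\mc RL$ is self-dual. Hence $\mu(M^*)=\mu(M)$.

We have $\mu(K)=0$ by the choice of $\mc L$. Also $\mu(K_0)=0$, because matrices over $\mb C[\partial_X]$ can be triangularized, and polynomials over $\mb C$ split into linear factors. Therefore
$$
2\mu(D)=\mu(H\oplus K_0)=\mu(A)+\mu(L)+\mu(A^*)=2\mu(A)+1\,,
$$
which is impossible.
\end{proof}

\section{Divergences in systems of linear growth}

\subsection{Systems in three independent variables}

\begin{definition}\label{def:system}
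A \emph{system} is a field $\mc F\supset\mb C$ with the following data:
\begin{enumerate}
\item[(i)] elements $w_k$ and commuting derivations $\partial_k$, such that $\partial_kw_j=\delta_{kj}$ and almost all $\partial_k$ vanish on any given element;
\item[(ii)] commuting derivations $\nabla_0,\nabla_1,\nabla_2$, such that each $\nabla_\nu-\sum_k(\nabla_\nu w_k)\partial_k$ commutes with all $\partial_k$.
\end{enumerate}
Its \emph{linearization} is $\mc M=\bigoplus_k\mc F\,\delta w_k$. Put $\delta f=\sum_k(\partial_kf)\delta w_k$. By (ii), $\mc M$ is a module over $\mc D=\mc F[\nabla_0,\nabla_1,\nabla_2]$ with $\nabla_\nu\delta f=\delta\nabla_\nu f$. The system has \emph{linear growth} if $\mc M$ has finitely many generators whose derivatives of order at most $s$ span a space of dimension $O(s)$.
\end{definition}

Such a system is a system of PDE in three independent variables whose solutions depend on finitely many functions of at most one variable. Put $c_i=(1,i,i^2)$ for $i=1,\dots,5$. Any three of these vectors are linearly independent.

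\begin{theorem}\label{thm:div}
Let $\mc F$ be a system of linear growth, and let $a_1,\dots,a_5\in\mc F$ satisfy $\nabla_\nu a_i=i^\nu\nabla_0a_i$. Suppose that, for each $i$, the elements $\nabla_0^k\delta a_i$, $k\geq0$, are linearly independent. Then
$$
a_1a_2a_3a_4a_5\notin\nabla_0\mc F+\nabla_1\mc F+\nabla_2\mc F\,.
$$
\end{theorem}

To prove this, we perturb each $a_i$ by a wave with covector $c_i$, extend the perturbation to all of $\mc F$, and examine the term that contains all five waves.

Filter $\mc D$ by order, so that $\gr\mc D=\mc F[\xi]=\mc F[\xi_0,\xi_1,\xi_2]$. Give $\mc M$ the good filtration defined by its generators, and let $J$ be the annihilator of $\gr\mc M$. By linear growth, $J$ has height at least $2$. By prime avoidance there is a homogeneous $h\in J$ that does not vanish identically on any of the ten planes spanned by two of the $c_i$. For the same reason there is a homogeneous $h'\in J$ coprime to $h$.

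\subsection{The spaces $E_I$}

We use algebraic microlocalization \cite{vdE86,AVV89} in the following form. For a homogeneous $g\in\mc F[\xi]$ there are a complete $\mb Z$-filtered $\mc D$-module $\mc M_g$ and a filtered homomorphism $\mc M\to\mc M_g$ whose associated graded map is the localization $\gr\mc M\to(\gr\mc M)[g^{-1}]$.

Below, $e^{[\nu]}$ denotes the result of applying $\nabla_\nu$ to the coefficients of $e$.

\begin{lemma}\label{lem:wave}
For each $i$ there are a space $V_i=\mc F^{r_i}$ and a $\mc D$-module structure on $E_i=\mc F((\lambda_i^{-1}))\otimes V_i$ of the form
$$
\nabla_\nu e=e^{[\nu]}+T_{i\nu}e\,,\qquad T_{i\nu}=\sum_{p\geq0}A^p_{i\nu}(\lambda_i)\frac{\partial^p}{\partial\lambda_i^p}\,.
$$
Here the $A^p_{i\nu}$ are matrices of degree at most $1$ in $\lambda_i$, and $A^0_{i\nu}=\lambda_i(i^\nu+n_{i\nu})+O(1)$, where the $n_{i\nu}$ are commuting nilpotent matrices and $n_{i0}=0$. Moreover, there is a $\mc D$-homomorphism $\psi_i:\mc M\to E_i$ such that $e_i=\psi_i(\delta a_i)\neq0$.
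\end{lemma}
\begin{proof}
By hypothesis, $\mc D\,\delta a_i$ is the quotient of $\mc D$ by the left ideal generated by the $\nabla_\nu-i^\nu\nabla_0$. Its characteristic variety is the line through $c_i$. So the ideal $\mathfrak p=(\xi_1-i\xi_0,\ \xi_2-i^2\xi_0)$ is a minimal prime over $J$.

Choose a homogeneous multiple $g\notin\mathfrak p$ of $\xi_0$ that lies in all other minimal primes. Then $(\gr\mc M)[g^{-1}]$ is killed by a power of $\mathfrak p$. It therefore equals $\mc F[\xi_0^{\pm1}]\otimes V_i$, where $V_i$ is its finite-dimensional part of degree $0$, and $\xi_\nu$ acts on it as $\xi_0(i^\nu+n_{i\nu})$.

Put $E_i=\mc M_g$. By completeness, $\nabla_0$ is invertible on $E_i$, and a lift $b$ of a basis of $V_i$ is a basis of $E_i$ over $\mc F((\nabla_0^{-1}))$. Write $\nabla_\nu b=A_\nu(\nabla_0)b$, where $A_\nu$ has order at most $1$. For a row $e$ of pseudodifferential operators,
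$$
\nabla_\nu(e\,b)=(e^{[\nu]}+e\circ A_\nu)\,b\,.
$$
The symbol of $e\circ A_\nu$ is $\sum_p\frac1{p!}\frac{\partial^pe}{\partial\lambda^p}\,\nabla_0^p(A_\nu(\lambda))$, which has the stated form.

Finally, for the induced filtration, $\gr(\mc D\,\delta a_i)$ is a submodule of $\gr\mc M$ with non-zero localization at $g$. Hence $\mc D\,\delta a_i$ has non-zero image in $E_i$.
\end{proof}

For $I\subset\{1,\dots,5\}$, let $\mc O_I$ be the graded ring obtained from $\mc F[\lambda_i\mid i\in I]$ by inverting the $\lambda_i$ and the polynomials $h(\lambda_ic_i+\lambda_jc_j)$, for distinct $i,j\in I$. Let $\hat{\mc O}_I$ be the ring of formal sums of homogeneous elements of $\mc O_I$ with degrees bounded above. Put
$$
V_I=\bigotimes_{i\in I}V_i\,,\qquad E_I=\hat{\mc O}_I\otimes V_I\,,\qquad\nabla_\nu e=e^{[\nu]}+\sum_{i\in I}T_{i\nu}e\,.
$$
In particular $E_\emptyset=\mc F$ and $E_{\{i\}}=E_i$. The sums defining $T_{i\nu}e$ converge, because $\partial/\partial\lambda_i$ lowers the degree.

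The operators $T_{i\mu}$ and $T_{j\nu}$ commute for $i\neq j$. So $[\nabla_\mu,\nabla_\nu]$ is a sum, over $i\in I$, of formal differential operators in $\lambda_i$. The $i$-th of them vanishes on $E_i$, and is therefore zero. Thus $E_I$ is a $\mc D$-module, complete for the filtration by degree. For disjoint $I,I'$, the product $E_I\times E_{I'}\to E_{I\cup I'}$ satisfies the Leibniz rule.

On $\gr E_I=\mc O_I\otimes V_I$, the element $\xi_\nu$ acts as $\kappa_\nu+\sum_{i\in I}\lambda_in_{i\nu}$, where
$$
\kappa=(\kappa_0,\kappa_1,\kappa_2)=\sum_{i\in I}\lambda_ic_i\,.
$$
The $n_{i\nu}$ are commuting nilpotent operators on $V_I$, so they are strictly triangular in some basis. Hence
\begin{equation}\label{eq:flag}
\gr E_I\ \text{ is an iterated extension of copies of }\mc O_I,\text{ on which }\xi\text{ acts as }\kappa\,.
\end{equation}
Any non-zero vector killed by all $n_{i\nu}$ can be taken as the first vector of this basis.

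\begin{lemma}\label{lem:EI}
\begin{enumerate}
\item[(a)] If $|I|\geq2$, then $\Ext^1_{\mc D}(\mc M,E_I)=0$.
\item[(b)] If $I\neq\emptyset,\{i\}$, then $\nabla_1-i\nabla_0$ is injective on $E_I$.
\item[(c)] If $I=\{1,\dots,5\}$, then $e_1e_2e_3e_4e_5\notin\sum_\nu\nabla_\nu E_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $h(\kappa)$ on $\mc O_I$ and $h'(\kappa)$ on $\mc O_I/(h(\kappa))$ are injective. Indeed, for $|I|=2$ the element $h(\kappa)$ is invertible. For $|I|\geq3$ the forms $\kappa_\nu$ are linearly independent, so $h(\kappa)$ and $h'(\kappa)$ are coprime polynomials.

Since $h'$ kills $\gr\mc M$, we get $\Hom(\gr\mc M,\mc O_I/(h(\kappa)))=0$. Since $h$ kills $\gr\mc M$, this group maps onto $\Ext^1_{\mc F[\xi]}(\gr\mc M,\mc O_I)$. By \eqref{eq:flag}, $\Ext^1_{\mc F[\xi]}(\gr\mc M,\gr E_I)=0$.

Now take a resolution of $\mc M$ by filtered free modules of finite rank whose associated graded complex resolves $\gr\mc M$. Applying $\Hom_{\mc D}(-,E_I)$ gives a complete filtered complex whose associated graded complex is exact in degree $1$. By successive approximation, the complex itself is exact in degree $1$.

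(b) This follows from \eqref{eq:flag}, since $\kappa_1-i\kappa_0=\sum_{j\in I}(j-i)\lambda_j\neq0$.

(c) The equations $\kappa=0$ define a plane in the five-dimensional $\lambda$-space. It projects isomorphically onto each coordinate plane $(\lambda_i,\lambda_j)$, because any three of the $c_i$ are independent. So none of the inverted polynomials vanishes identically on it, and $\mc O_I/(\kappa)\ne0$. Also, the first Koszul homology $H_1(\kappa;\mc O_I)$ vanishes, since the $\kappa_\nu$ are independent linear forms.

The leading term of $e_i$ is a power of $\lambda_i$ times a vector $b_i\in V_i$. From $\nabla_\nu e_i=i^\nu\nabla_0e_i$ we get $n_{i\nu}b_i=0$. Take $b=b_1\otimes\dots\otimes b_5$ as the first vector in \eqref{eq:flag}. Then $H_1(\xi;-)$ vanishes on $\gr E_I$ and on $\gr E_I/\mc O_Ib$. Consequently $\mc O_Ib/(\kappa)b$ injects into $\gr E_I/(\xi)\gr E_I$. So the leading term of $e=e_1\cdots e_5$ is not in $(\xi)\gr E_I$.

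Suppose that $e=\sum\nabla_\nu s_\nu$, and let $d$ be the largest degree of the $s_\nu$. If $d\geq\deg e$, the components $\bar s_\nu$ of degree $d$ satisfy $\sum\xi_\nu\bar s_\nu=0$. Since $H_1(\xi;\gr E_I)=0$, we have $\bar s_\nu=\sum_\mu\xi_\mu t_{\mu\nu}$ with $t_{\mu\nu}=-t_{\nu\mu}$ of degree $d-1$. Replacing $s_\nu$ by $s_\nu-\sum_\mu\nabla_\mu t_{\mu\nu}$ preserves the equation and lowers $d$. After finitely many steps $d=\deg e-1$. Then the leading term of $e$ lies in $(\xi)\gr E_I$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}

Let $R=\bigoplus_IE_I$, where the product of $E_I$ and $E_{I'}$ is zero if $I$ meets $I'$. This is a commutative ring with commuting derivations $\nabla_\nu$, and $R_+=\bigoplus_{I\ne\emptyset}E_I$ is a nilpotent ideal. Any family of elements $\Delta_k\in R_+$ defines a ring homomorphism $\phi:\mc F\to R$ by the Taylor formula
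$$
\phi(f)=\sum_\alpha\frac1{\alpha!}(\partial^\alpha f)\,\Delta^\alpha\,,
$$
where $\partial^\alpha$ is a monomial in the $\partial_k$. Put $\varepsilon_\nu=\nabla_\nu\phi-\phi\nabla_\nu$. Condition (ii) of Definition \ref{def:system} and the commutativity of the $\nabla_\nu$ give, respectively,
\begin{equation}\label{eq:defect}
\varepsilon_\nu(f)=\sum_k\phi(\partial_kf)\,\varepsilon_\nu(w_k)\,,\qquad[\nabla_\mu,\varepsilon_\nu]=[\nabla_\nu,\varepsilon_\mu]\,.
\end{equation}

We claim that the $\Delta_k$ can be chosen so that all $\varepsilon_\nu$ vanish. Start with $\Delta_k=\sum_i\psi_i(\delta w_k)$. Then the components of $\varepsilon_\nu$ in $E_I$ vanish for $|I|\le1$.

Suppose that they vanish for $|I|<p$, where $p\geq2$, and let $|I|=p$. By \eqref{eq:defect}, the $I$-component of $\varepsilon_\nu$ is $\beta_\nu\circ\delta$, where $\beta_\nu:\mc M\to E_I$ is $\mc F$-linear and $[\nabla_\mu,\beta_\nu]=[\nabla_\nu,\beta_\mu]$. So the formula
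$$
\nabla_\nu(n,e)=(\nabla_\nu n,\ \nabla_\nu e+\beta_\nu n)
$$
makes $\mc M\oplus E_I$ an extension of $\mc M$ by $E_I$. It splits by Lemma \ref{lem:EI}(a). Thus there is an $\mc F$-linear map $\gamma:\mc M\to E_I$ with $\beta_\nu+[\nabla_\nu,\gamma]=0$. Adding $\gamma(\delta w_k)$ to $\Delta_k$ changes $\phi$ by $\gamma\circ\delta$, up to components with $|I|>p$. Doing this for all $I$ of size $p$ removes the components of size $p$ from the $\varepsilon_\nu$. The claim follows by induction.

Now $\phi$ commutes with the $\nabla_\nu$, so $\nabla_1-i\nabla_0$ kills every component of $\phi(a_i)$. By Lemma \ref{lem:EI}(b), $\phi(a_i)=a_i+e_i$. Suppose that $a_1\cdots a_5=\sum\nabla_\nu f_\nu$. Applying $\phi$ and taking the component $I=\{1,\dots,5\}$ gives $e_1\cdots e_5\in\sum\nabla_\nu E_I$. This contradicts Lemma \ref{lem:EI}(c). \qed

\section{A structure without symplectic realizations}

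\subsection{Construction}

Let $\mc K$ be the field of rational differential functions in the seven variables $u=(x_1,x_2,a_1,\dots,a_5)$, with independent variable $x_0=x$. Put
$$
t_i=x_0+ix_1+i^2x_2\,,\qquad\dot a_i=\frac{a_i'}{t_i'}\,,\qquad\rho=a_1a_2a_3a_4a_5\,.
$$
Define the column vectors
$$
Y_1=(1,0,\dot a_1,2\dot a_2,\dots,5\dot a_5)^T\,,\qquad Y_2=(0,1,\dot a_1,4\dot a_2,\dots,25\dot a_5)^T\,,
$$
and the skewsymmetric matrix of functions
\begin{equation}\label{eq:H7}
H=\frac1\rho\,\big(Y_1Y_2^T-Y_2Y_1^T\big)\,.
\end{equation}
Geometrically, $(x_0,x_1,x_2)$ is a curve in three-dimensional space. The flows along $Y_1$ and $Y_2$ move this curve, while each $a_i$ remains a fixed function of $t_i$. We shall use the forms
$$
\alpha_i^k=d_{t_i}\partial_{t_i}^ka_i\,,\qquad\varpi=\rho\,dx_0\wedge dx_1\wedge dx_2\,.
$$
By \eqref{eq:dX}, $\alpha_i^k=\partial_{t_i}^k\alpha_i^0$ and $d\alpha_i^k=dt_i\wedge\alpha_i^{k+1}$. Since $da_i=\alpha_i^0+\dot a_i\,dt_i$, the form $d\varpi$ lies in the ideal generated by the $\alpha_i^0$.

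For a covector $\xi$ and a vector $Q=Q_1Y_1+Q_2Y_2$, formula \eqref{eq:H7} gives
\begin{equation}\label{eq:inverse}
\rho\,\big((H\xi)_1Q_2-(H\xi)_2Q_1\big)=\xi\cdot Q\,.
\end{equation}

\begin{proposition}
The matrix \eqref{eq:H7} is a local Hamiltonian structure.
\end{proposition}
\begin{proof}
The space $\mathfrak t=\mc KY_1+\mc KY_2$ consists of all $P$ such that $\partial_P$ annihilates the forms $\alpha_i^k$. By the formula for $d\alpha_i^k$, it is a Lie algebra. On $\mathfrak t$ consider the non-degenerate form
$$
\sigma(P,Q)=\tint\varpi(\partial,\partial_P,\partial_Q)=\tint\rho\,(P_1Q_2-P_2Q_1)\,.
$$
For $P,Q,R\in\mathfrak t$ we have $d\varpi(\partial,\partial_P,\partial_Q,\partial_R)=0$. Integrating this identity shows that $\sigma$ is a $2$-cocycle of $\mathfrak t$ with values in $\mc K/\partial\mc K$.

By \eqref{eq:inverse}, $P_f=H\frac{\delta f}{\delta u}$ satisfies $\sigma(P_f,Q)=\partial_Q\tint f$ for all $Q\in\mathfrak t$. The cocycle identity for $P_f,P_g,Q$ therefore reduces to
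$$
\sigma([P_f,P_g],Q)=\partial_Q\{\tint f,\tint g\}\,.
$$
Hence $[P_f,P_g]=P_{\{f,g\}}$, which implies the Jacobi identity.
\end{proof}

\subsection{The foliation defined by a realization}

In this subsection we suppose that a differential substitution carries $S^{-1}$ to $H$, where $S=D_F-D_F^*$ is a non-degenerate symplectic structure over $\mc L$. We identify $\mc K$ with its image in $\mc L$, so that $x_0=X$. Put $s(P,Q)=\tint Q\cdot SP$. This is the coboundary of $P\mapsto\tint F\cdot P$, so it is a $2$-cocycle of $\mc L^m$.

Choose matrix differential operators $\Pi$ and $\Xi$, with $\Xi$ non-degenerate of size $7\times7$, such that $S\Pi=D^*X'\Xi$. Then $\Pi$ has rank $7$, and $D\Pi=H\Xi$. For $Z\in\mc L^7$, the vectors $P=\Pi Z$ and $\xi=\Xi Z$ satisfy
\begin{equation}\label{eq:ham}
DP=H\xi\,,\qquad s(P,Q)=\tint X'\,\xi\cdot DQ\quad\text{for all }Q\in\mc L^m\,.
\end{equation}
Let
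$$
\mc N=\{M\theta\mid M\Pi=0\}\subset\mc C\,.
$$
This $\mc L[\partial]$-submodule is the common annihilator of $\partial$ and of all $\partial_{\Pi Z}$.

Since $DP$ is a combination of $Y_1$ and $Y_2$, all the forms $\alpha_i^k$ lie in $\mc N$. Since $D$ has rank $7$, we have $\alpha_i^0\neq0$. Since the first two rows of $H\Xi$ have rank $2$, the forms $dx_0,dx_1,dx_2$ are linearly independent modulo $\mc N$.

\begin{lemma}\label{lem:frob}
We have $d\mc N\subset\mc N\wedge\Omega^1$.
\end{lemma}
\begin{proof}
Let $M\Pi=0$, $P=\Pi Z$ and $Q=\Pi\tilde Z$. By Cartan's formula it suffices to show that $M[P,Q]=0$. Put $\xi=\Xi Z$ and $\eta=\Xi\tilde Z$.

First let $V\in\mc L^m$ satisfy $DV=0$. By \eqref{eq:ham}, $s(P,V)=s(Q,V)=0$, so the cocycle identity gives
$$
s([P,Q],V)=\partial_Vs(P,Q)+s(Q,[V,P])-s(P,[V,Q])\,.
$$
By \eqref{eq:bar}, $\bar V$ kills $\mc K$, and in particular the entries of $H$. Hence $D[V,P]=\bar V(H\xi)=H\bar V\xi$, and likewise $D[V,Q]=H\bar V\eta$. Using \eqref{eq:bar}, \eqref{eq:ham} and $H^T=-H$, we get
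$$
s([P,Q],V)=\int X'\big(\bar V\xi\cdot H\eta+\xi\cdot H\bar V\eta+\eta\cdot H\bar V\xi-\xi\cdot H\bar V\eta\big)=0\,.
$$

The equation $M\Pi=0$ implies $DS^{-1}M^*=0$. Choose a non-zero $G\in\mc L[\partial]$ such that $\Gamma=S^{-1}M^*G$ is a differential operator. For $g\in\mc L$, the vector $V=\Gamma g$ satisfies $DV=0$. So
$$
0=s(V,[P,Q])=\tint g\,G^*(M[P,Q])\,,
$$
and $G^*(M[P,Q])=0$. Finally,
$$
M[P,Q]=M\big((\partial_P\Pi)\tilde Z-(\partial_Q\Pi)Z\big)
$$
is, for fixed $Z$, a differential operator applied to $\tilde Z$. Its product with $G^*$ is zero, so it is zero.
\end{proof}

Thus $d$, $\partial$ and the contraction $\iota_\partial$ act on the quotient $\Lambda(\Omega^1/\mc N)$ of $\Omega$.

\begin{lemma}\label{lem:exact}
The form $\varpi$ is exact in $\Lambda(\Omega^1/\mc N)$.
\end{lemma}
\begin{proof}
The form $\varpi$ is closed in this quotient, since $\alpha_i^0\in\mc N$. Let $\varpi_0=d(\sum F_i\,dv_i\wedge dy)$. For $P=\Pi Z$ and $Q=\Pi\tilde Z$ we have $\tint\varpi_0(\partial,\partial_P,\partial_Q)=s(P,Q)$. By \eqref{eq:inverse} and \eqref{eq:ham} we also have
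$$
\tint\varpi(\partial,\partial_P,\partial_Q)=\tint X'\varpi(\partial_X,\bar P,\bar Q)=\tint X'\,\xi\cdot DQ=s(P,Q)\,.
$$
So $\gamma=\iota_\partial(\varpi-\varpi_0)\in\Lambda^2(\mc C/\mc N)$ satisfies $\tint\gamma(\partial_P,\partial_Q)=0$.

The map $M\theta\mapsto M\Pi$ embeds $\mc C/\mc N$ in $\mc L[\partial]^7$ as a submodule of rank $7$. Hence $\mc C/\mc N$ is free. It has a basis $\epsilon=(\epsilon_1,\dots,\epsilon_7)$ with $\epsilon(\partial_{\Pi Z})=\Upsilon Z$, where $\Upsilon$ is non-degenerate. Integrating by parts, write
$$
\gamma=\sum_{i,j}\epsilon_i\wedge N_{ij}\epsilon_j+\partial\beta\,,\qquad N^*=-N\,,\quad\beta\in\Lambda^2(\mc C/\mc N)\,.
$$
The vanishing of the integrals gives $\Upsilon^*N\Upsilon=0$. So $N=0$, and $\gamma=\partial\beta=\iota_\partial d\beta$.

The form $\tau=\varpi-\varpi_0-d\beta$ is closed and satisfies $\iota_\partial\tau=0$. Hence $\tau\in\Lambda^3(\mc C/\mc N)$ and $\partial\tau=0$. On the tensor cube of a free module, $\partial$ raises the total order by exactly one, so it is injective. Therefore $\tau=0$.
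\end{proof}

\subsection{Failure of Lie's theorem}

\begin{theorem}\label{thm:lie}
Let $H$ be the Hamiltonian structure \eqref{eq:H7}. No differential substitution, in any number of variables, carries the inverse of a non-degenerate symplectic structure to $H$. The same holds for every quasiconstant structure, local or non-local, of any rank.
\end{theorem}
\begin{proof}
The second statement follows from the first by Lemma \ref{lem:const}. Suppose that the first is false, and keep the notation of the previous subsection. We construct a system that contradicts Theorem \ref{thm:div}.

Complete $dx_0,dx_1,dx_2$ to a basis of $\Omega^1/\mc N$ as follows. Run through the functions $y,v_i,v_i',v_i'',\dots$ by increasing order. Keep a function if its differential is independent, modulo $\mc N$, of the $dx_\nu$ and of the differentials already kept. Call the kept functions $z_j$.

Let $\nabla_\nu$ be the vector field that annihilates $\mc N$ and satisfies $\nabla_\nu x_\mu=\delta_{\mu\nu}$ and $\nabla_\nu z_j=0$. By Lemma \ref{lem:frob}, $[\nabla_\mu,\nabla_\nu]$ annihilates $\mc N$. It also kills all $x_\nu$ and $z_j$, so it is zero. Evaluating the identity of Lemma \ref{lem:exact} on $(\nabla_0,\nabla_1,\nabla_2)$, we get
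\begin{equation}\label{eq:divergence}
a_1a_2a_3a_4a_5=\nabla_0f_0+\nabla_1f_1+\nabla_2f_2\qquad\text{for some }f_\nu\in\mc L\,.
\end{equation}
Since $\alpha_i^k\in\mc N$, we have $\nabla_\nu a_i=i^\nu\nabla_0a_i$ and $\nabla_0^ka_i=\partial_{t_i}^ka_i$.

Next we show that there is a constant $n_0$ such that
\begin{equation}\label{eq:bound}
\nabla_\nu\mc L_n\subset\mc L_{n+n_0}\qquad\text{for all }n\geq0\,.
\end{equation}
The map $\Omega^1\to\mc L\oplus\mc L[\partial]^7$ given by $g\,dy+M\theta\mapsto(g,M\Pi)$ has kernel $\mc N$. For a suitable $n_0$ and all $n$, the images of $dy$, of the $dx_\nu$, and of the $dv_i^{(k)}$ with $k\le n$ have coefficients in $\mc L_{n+n_0}$. By the choice of the $z_j$, each of these forms is congruent modulo $\mc N$ to a combination of the $dx_\nu$ and of the $dz_j$ with $z_j$ of order at most $n$. By Cramer's rule, the coefficients lie in $\mc L_{n+n_0}$. So $\nabla_\nu y$ and $\nabla_\nu v_i^{(k)}$, for $k\le n$, lie in $\mc L_{n+n_0}$. This proves \eqref{eq:bound}.

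Let $\mc G$ be the set of all derivatives $\nabla^\alpha a_i$ and $\nabla^\alpha f_\nu$. Let $\Omega'$ be the span of the $dx_\nu$, the $dz_j$, and the differentials of the elements of $\mc G$. Choose $w_k\in\mc G$ such that the $dx_\nu,dz_j,dw_k$ form a basis of $\Omega'$, and complete it to a basis of $\Omega^1$ by exact forms $d\tilde w_l$. The dual vector fields commute, since this basis consists of exact forms. Put
$$
\mc F=\{f\in\mc L\mid df\in\Omega'\}\,.
$$
This subfield contains $\mc G$ and is the common kernel of the $\partial/\partial\tilde w_l$. It is therefore stable under $\partial/\partial x_\nu$ and $\partial_k=\partial/\partial w_k$. On $\mc F$ we have
$$
\nabla_\nu=\frac{\partial}{\partial x_\nu}+\sum_k(\nabla_\nu w_k)\,\partial_k\,,\qquad\nabla_\nu w_k\in\mc G\,.
$$
So $\mc F$ is a system in the sense of Definition \ref{def:system}, and $\delta f$ is the class of $df$ modulo the $dx_\nu$ and $dz_j$.

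The linearization is generated by the $\delta a_i$ and $\delta f_\nu$. By \eqref{eq:bound}, their derivatives of order at most $s$ are classes of differentials of elements of $\mc L_{n_1+sn_0}$, for a fixed $n_1$. These span a space of dimension $O(s)$, so $\mc F$ has linear growth.

Finally, $\nabla_0^k\delta a_i$ is the class of $\alpha_i^k=\partial_{t_i}^k\alpha_i^0$. For fixed $i$ these forms have distinct orders. They lie in $\mc N$, which meets the span of the $dx_\nu$ and $dz_j$ only in $0$. So their classes are linearly independent. Thus Theorem \ref{thm:div} applies to $\mc F$, and contradicts \eqref{eq:divergence}.
\end{proof}

\begin{corollary}
The Poisson vertex algebra defined by \eqref{eq:H7} does not embed in the field of fractions of any Poisson vertex algebra of differential polynomials with constant brackets between the generators.
\end{corollary}
\begin{proof}
The images $U_i$ of the seven generators would be differentially independent rational functions. The differentials of their derivatives would then be linearly independent, so $D_U$ would have rank $7$. Taking $X=y$ contradicts Theorem \ref{thm:lie}.
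\end{proof}

\begin{remark}
The same proof applies to any rational function $\rho(a_1,\dots,a_5)$ whose mixed derivative $\partial^5\rho/\partial a_1\cdots\partial a_5$ is non-zero. Indeed, the top component of $\phi(\rho)$ is this derivative times $e_1\cdots e_5$.
\end{remark}

\begin{thebibliography}{BDSK09}

\bibitem[AVV89]{AVV89} M.J. Asensio, M. Van den Bergh, F. Van Oystaeyen, \emph{A new algebraic approach to microlocalization of filtered rings}, Trans. Amer. Math. Soc. 316 (1989), 537--553.

\bibitem[AV86]{AV86} A.M. Astashov, A.M. Vinogradov, \emph{On the structure of Hamiltonian operators in field theory}, J. Geom. Phys. 3 (1986), 263--287.

\bibitem[BDSK09]{BDSK09} A. Barakat, A. De Sole, V.G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. 4 (2009), 141--252.

\bibitem[BD04]{BD04} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc., 2004.

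\bibitem[Car14]{Car14} \'E. Cartan, \emph{Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes}, Bull. Soc. Math. France 42 (1914), 12--48.

\bibitem[CV26]{CV26} M. Casati, R. Vitolo, \emph{Doyle--Pot\"emin canonical form of homogeneous Hamiltonian operators}, arXiv:2612.04213.

\bibitem[Coo91]{Coo91} D.B. Cooke, \emph{Classification results and the Darboux theorem for low-order Hamiltonian operators}, J. Math. Phys. 32 (1991), 109--119.

\bibitem[CF04]{CF04} M. Crainic, R.L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004), 71--137.

\bibitem[DMS05]{DMS05} L. Degiovanni, F. Magri, V. Sciacca, \emph{On deformation of Poisson manifolds of hydrodynamic type}, Comm. Math. Phys. 253 (2005), 1--24.

\bibitem[DSK12]{DSK12} A. De Sole, V.G. Kac, \emph{Non-local Hamiltonian structures and applications to the theory of integrable systems I}, arXiv preprint, 2012; expanded version in Jpn. J. Math. 8 (2013), 233--347.

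\bibitem[DS85]{DS85} V.G. Drinfeld, V.V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem[DN83]{DN83} B.A. Dubrovin, S.P. Novikov, \emph{Hamiltonian formalism of one-dimensional systems of hydrodynamic type, and the Bogolyubov--Whitham averaging method}, Soviet Math. Dokl. 27 (1983), 665--669.

\bibitem[vdE86]{vdE86} A. van den Essen, \emph{Algebraic micro-localization}, Comm. Algebra 14 (1986), 971--1000.

\bibitem[Get02]{Get02} E. Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. 111 (2002), 535--560.

\bibitem[Hil12]{Hil12} D. Hilbert, \emph{\"Uber den Begriff der Klasse von Differentialgleichungen}, Math. Ann. 73 (1912), 95--108.

\bibitem[KW81]{KW81} B.A. Kupershmidt, G. Wilson, \emph{Modifying Lax equations and the second Hamiltonian structure}, Invent. Math. 62 (1981), 403--436.

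\bibitem[MW83]{MW83} J. Marsden, A. Weinstein, \emph{Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids}, Physica D 7 (1983), 305--323.

\bibitem[Mok87]{Mok87} O.I. Mokhov, \emph{Hamiltonian differential operators and contact geometry}, Funct. Anal. Appl. 21 (1987), 217--223.

\bibitem[Olv88]{Olv88} P.J. Olver, \emph{Darboux' theorem for Hamiltonian differential operators}, J. Differential Equations 71 (1988), 10--33.

\bibitem[Wei83]{Wei83} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983), 523--557.

\bibitem[Wil88]{Wil88} G. Wilson, \emph{On the quasi-Hamiltonian formalism of the KdV equation}, Phys. Lett. A 132 (1988), 445--450.

\bibitem[ZK97]{ZK97} V.E. Zakharov, E.A. Kuznetsov, \emph{Hamiltonian formalism for nonlinear waves}, Physics-Uspekhi 40 (1997), 1087--1116.

\bibitem[ZS80]{ZS80} V.E. Zakharov, E.I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D 1 (1980), 192--202.

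\end{thebibliography}

\end{document}
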